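\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\bX}{\mathbf X}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Cohomology of line bundles in complexity one:\\
torus actions and families of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Demazure's theorem \cite{De} computes the cohomology of every line
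bundle on a toric variety from the topology of certain polyhedral
sets. This paper solves the same problem for complete varieties with
rational singularities on which a torus acts with \emph{complexity
one}, that is, with general orbits of codimension one. More generally,
let $G$ be a connected reductive group and $C$ a curve. We treat all
such varieties $X$ that carry an action of $G\times G$ and are
equivariantly birational to $G\times C$. Torus actions of complexity
one are the case where $G$ is commutative.

An invariant divisor $D$ on $X$ gives a piecewise linear function for
each point of $C$. The cohomology groups of the superlevel sets of
these functions form persistence modules, in the sense of \cite{ZC}.
The classes that survive define vector bundles on $C$, and the classes
that die define torsion sheaves. The main theorem (\ref{main})
expresses the multiplicity of every simple module in every
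$H^i(X,\cO(D))$ as a sum, without signs, of dimensions of cohomology
groups of these sheaves. No positivity is assumed of $D$. Vector
bundles of higher rank really occur. As a result the answer is not
combinatorial, even for smooth rational threefolds: we give an example
in which it depends on a cross-ratio (\S\ref{ex}).

The proof has three steps. We first split the derived direct image of
the structure sheaf under the Vinberg degeneration of $G$. The
splitting is linear over the base of the degeneration, so it survives
base change. This reduces the problem to a maximal torus, for families
of copies of $G$ over a base of any dimension (Theorem~\ref{abel}).
Over a curve, the remaining calculation is locally toric.

In complexity one, global sections were described by Timashev
\cite{Ti} and, for tori, by Petersen and S\"uss \cite{PS}. For tori
the higher cohomology was known under a semiampleness hypothesis on
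the divisor, which reduces it to that of line bundles on $C$; see
\cite{IS,PS}. We know of no earlier formula for arbitrary divisors.

When the curve is replaced by a point, $X$ is a compactification of
$G$. Its line bundle cohomology was found by Kato \cite{Ka} and
Tchoudjem for the wonderful compactification, and by Tchoudjem
\cite{Tc} in general. Our first step rests on three results of
\cite{Tc}, stated in \S\ref{cells}, and our last step uses Demazure's
theorem. We do not treat actions of noncommutative groups of
complexity one with other general orbits, such as embeddings of
$\mathrm{SL}_2$ under left multiplication.

\section*{Notation}

Varieties are irreducible and defined over $\C$. Singular cohomology
has complex coefficients.

We fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$ of $G$. We write
$M$ and $N$ for the lattices of characters and cocharacters of $T$, and
$\Delta$ for the set of simple roots. The Weyl group $W$ has length
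function $\ell$ and acts on $M$ by $t*\mu=t(\mu+\rho)-\rho$, where
$\rho$ is the half-sum of the positive roots. For $t\in W$ and
$J\subset\Delta$ put
\[
J_t=\{\alpha\in\Delta:t^{-1}\alpha<0\},\qquad
\cC=\{n\in N_\R:\langle\alpha,n\rangle\ge0\ \ \forall\alpha\in\Delta\},
\qquad \partial_J=\bigcup_{\alpha\in J}\cC\cap\alpha^\perp .
\]
We put $\cC^+=\cC\times\R_{\ge0}$ and identify $\cC$ with
$\cC\times\{0\}$.

The group $G\times G$ acts on $G$ by $(a,b)g=agb^{-1}$. For dominant
$\mu\in M$, let $L(\mu)$ be the simple $G$-module of highest weight
$\mu$. Then $\End L(\mu)$ is the simple $G\times G$-module of highest
weight $(\mu,-\mu)$ for $B\times B^-$.

A character $u\in M$, viewed as a function on $T$, is written $\chi^u$.
On a variety with a $T$-action, the \emph{part of weight $u$} of a
cohomology group, written with a subscript $u$, is the part on which
$T$ acts as it does on $\chi^u$.

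\section{Recollections on varieties of complexity one}

\subsection{The varieties and their line bundles}

Let $C$ be a smooth projective curve and $C^\circ\subset C$ a dense
open subset.

\begin{center}\itshape
Except in Section~\ref{red}, $X$ is a complete $G\times G$-variety with
rational singularities\\ that contains $G\times C^\circ$ as a stable
open subset, and $D$ is a $G\times G$-stable Cartier divisor on $X$.
\end{center}

We shrink $C^\circ$ so that $D$ does not meet $G\times C^\circ$. If $T$
acts faithfully on a variety with complexity one, that variety contains
a stable open subset $T\times C^\circ$. So these actions are covered,
with $T\times T$ acting through $(a,b)\mapsto ab^{-1}$.

Nothing is lost by considering only the bundles $\cO(D)$. Suppose first
that $\cL$ is a $G\times G$-linearized line bundle. The diagonal of
$G\times G$ acts on its fibres over $\{1\}\times C^\circ$ by a single
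character. After twisting by a character of $G\times\{1\}$ we may
assume that this character is trivial. Then $\cL$ has an invariant
rational section, and so has the form $\cO(D)$.

An arbitrary line bundle becomes linearizable for a finite central
cover $\widetilde G\to G$, with kernel $K$. Let $\widetilde X$ be an
equivariant resolution, projective over $X$, of the normalization of
$X$ in $\C(\widetilde G\times C)$. The morphism $\widetilde X/K\to X$
is proper and birational, between varieties with rational
singularities. The cohomology on $X$ is therefore the part of the
cohomology on $\widetilde X$ fixed by the deck transformations. This is
the sum of the isotypic components on which $K\times\{1\}$ acts by one
prescribed character.

\subsection{Toroidal models}\label{tor}

Let $\Sigma^+$ be a fan contained in $N_\R\times\R_{\ge0}$ and $\Sigma$
the subfan of cones contained in $N_\R$. Denote the corresponding toric
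varieties by $Y^+$ and $Y$. The last coordinate defines a morphism
$\varepsilon:Y^+\to\A^1$, and
$\varepsilon^{-1}(\mathbb G_m)=Y\times\mathbb G_m$.

Let $\Pi\subset C$ be finite. For each $p\in\Pi$ choose a neighbourhood
$C_p$ containing no other point of $\Pi$, and an \'etale map
$\varepsilon_p:C_p\to\A^1$ that vanishes exactly at $p$. Gluing the
varieties $Y^+\times_{\A^1}C_p$ to $Y\times(C\setminus\Pi)$ gives a
$T$-variety
\[
q:Z(\Sigma^+,\Pi)\longrightarrow C .
\]
It has toroidal, hence rational, singularities.

\begin{lem}\label{model}
There are a finite set $\Pi\supset C\setminus C^\circ$ and a fan
$\Sigma^+$ with support $\cC^+$ such that the inclusion of
$T\times(C\setminus\Pi)$ in $X$ extends to a morphism
$f:Z(\Sigma^+,\Pi)\to X$.
\end{lem}

\begin{proof}
Let $Z'$ be the normalization of the closure of $T\times C^\circ$ in
$X\times C$. It is a normal $T$-variety, proper over $C$. By the
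classification of torus embeddings over a discrete valuation ring
\cite[Ch.~IV]{KKMS} (see also \cite{AHS}), it is obtained by the gluing
above, except that each $p\in\Pi$ has its own fan, with support
$N_\R\times\R_{\ge0}$. Take a common refinement of these finitely many
fans in which $\cC^+$ is a union of cones, and keep the cones contained
in $\cC^+$.
\end{proof}

\subsection{The functions attached to a divisor}

Let $p\in C$, $n\in N\cap\cC$ and $l\in\Z_{>0}$. Choose a formal arc
$c(\tau)$ in $C$ along which a local parameter at $p$ has order $l$.
Since $X$ is complete, $(n(\tau),c(\tau))$ extends to a morphism
$\gamma:\operatorname{Spec}\C[[\tau]]\to X$. Put
\[
h_p(n,l)=\operatorname{ord}_\tau\gamma^*D .
\]

On the chart $Y^+\times_{\A^1}C_p$, the divisor $f^*D$ is the pull-back
of a toric Cartier divisor on $Y^+$. The integer $h_p(n,l)$ is the value
at $(n,l)$ of a character that is a local equation of this toric
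divisor. Therefore:
\begin{itemize}
\item $h_p$ extends to a continuous function on $\cC^+$ that is linear
on each cone of $\Sigma^+$;
\item $h(n):=h_p(n,0)$ does not depend on $p$;
\item $h_p(n,l)=h(n)$ for $p\notin\Pi$.
\end{itemize}
When $G=T$ these are, up to sign, the support functions of \cite{PS}.

\section{Description of the cohomology}

\subsection{The main theorem}

For $J\subset\Delta$ and $V\subset\cC^+$ put
\[
\bH^j_J(V)=
\begin{cases}
\widetilde H^{j-1}(V)&\text{if }J=\emptyset,\\
H^{j-1}\bigl(V,\ V\cap(\partial_J\times\R_{\ge0})\bigr)
 &\text{if }J\ne\emptyset,
\end{cases}
\]
with the convention $\widetilde H^{-1}(\emptyset)=\C$. For $\nu\in M$,
$p\in C$ and $k\in\Z$ put
\begin{align*}
V(\nu)&=\{n\in\cC:\langle\nu,n\rangle-h(n)>0\},\\
V_p(\nu,k)&=\{(n,l)\in\cC^+:\langle\nu,n\rangle-h_p(n,l)>kl\}.
\end{align*}
Then $V_p(\nu,k)\supset V_p(\nu,k+1)\supset V(\nu)$.

Fix a dominant weight $\mu$, an element $t\in W$ and an integer $j$.
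Restriction gives linear maps
\[
r_{p,k}:\ P_p(k):=\bH^j_{J_t}\bigl(V_p(t*\mu,k)\bigr)\ \longrightarrow\
P:=\bH^j_{J_t}\bigl(V(t*\mu)\bigr).
\]
Their images increase with $k$. We shall see in Section~\ref{fin} that
$P_p(k)=0$ for $k\ll0$ and that $r_{p,k}$ is bijective for $k\gg0$. For
$p\notin\Pi$ these two statements hold for $k<0$ and $k\ge0$
respectively. We can therefore define:
\begin{itemize}
\item the vector bundle $E^j_{t,\mu}$ on $C$ with generic fibre
$P\otimes\C(C)$ and with stalks
\[
(E^j_{t,\mu})_p=\sum_{k\in\Z}\operatorname{im}(r_{p,k})\otimes
\mathfrak m_p^{\,k},
\]
where $\mathfrak m_p$ is the maximal ideal of $\cO_{C,p}$;
\item the integer
$\theta^j_{t,\mu}=\sum_{p\in C}\sum_{k\in\Z}\dim\ker r_{p,k}$.
\end{itemize}

\begin{thm}\label{main}
For every $i$, the $G\times G$-module $H^i(X,\cO(D))$ is a direct sum of
modules $\End L(\mu)$. The multiplicity of $\End L(\mu)$ is
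\[
\sum_{t\in W}\Bigl(
h^0\bigl(C,E^{\,i-2\ell(t)}_{t,\mu}\bigr)
+h^1\bigl(C,E^{\,i-2\ell(t)-1}_{t,\mu}\bigr)
+\theta^{\,i-2\ell(t)}_{t,\mu}\Bigr).
\]
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item If $G=T$, then $\cC=N_\R$ and $W=\{1\}$. For every torus action
of complexity one on a complete variety with rational singularities,
and every $\mu\in M$, we obtain
\[
\dim H^i(X,\cO(D))_{-\mu}
=h^0(C,E^i_{1,\mu})+h^1(C,E^{i-1}_{1,\mu})+\theta^i_{1,\mu}.
\]
\item The graded $\C[\varepsilon]$-module $\bigoplus_kP_p(k)$ is a
direct sum of cyclic modules, the \emph{bars} of \cite{ZC}. The integer
$\theta^j_{t,\mu}$ is the total length of the finite bars. The degree
of $E^j_{t,\mu}$ is minus the sum of the starting points of the
infinite bars. Both sums run over all $p$.
\item If $G=T$ and all the $h_p$ are convex, the sets $V(\mu)$ and
$V_p(\mu,k)$ are convex or empty. Only $E^0_{1,\mu}$ can then
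contribute, and it has rank at most one. This recovers the formula for
semiample divisors.
\end{enumerate}

\subsection{An example}\label{ex}

Let $G=T=\mathbb G_m^2$ and $C=\mathbb P^1$, with coordinate $x$. Let
$a_1,a_2$ be a basis of $M$ and $a_3=-a_1-a_2$. Let $h(n)$ be the median
of the three numbers $a_i(n)$, and for $d>0$ put
\[
h^{i,d}(n,l)=\min\bigl\{h(n),\ \max\{a_i(n),\,h(n)-dl\}\bigr\}.
\]
Then $h^{i,d}(n,0)=h(n)$. Take $\Pi=\{0,\infty,1,c\}$ and
\[
h_0=h^{1,3},\qquad h_\infty=h^{2,3}+2l,\qquad h_1=h_c=h^{3,1}.
\]
Choose a smooth fan $\Sigma^+$ with support $\cC^+$ on whose cones these
functions are linear. They define a divisor $D$ on the smooth complete
rational threefold $X_c=Z(\Sigma^+,\Pi)$. Neither the fan nor the
functions depend on $c$. We claim that
\[
\dim H^1(X_c,\cO(D))_0=
\begin{cases}1&\text{if }c=-1,\\0&\text{otherwise.}\end{cases}
\]

The set $V(0)$ is the disjoint union of three sectors, the $i$-th being
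where the two forms other than $a_i$ are negative. So $E^0_{1,0}=0$, and
for $j=1$ we have $P=\C^3/\C(1,1,1)$.

Consider the function $h^{1,d}$. The set $V_p(0,k)$ has the homotopy
type of its slice $l=1$. This slice is the union of the three convex
sets
\[
\{a_2<-k,\ a_3<-k\},\quad\{a_1<-k,\ a_3<d-k\},\quad
\{a_1<-k,\ a_2<d-k\}.
\]
The first meets the other two exactly when $k<0$. The last two meet
exactly when $3k<2d$. Hence $r_{p,k}$ is injective. Its image is $0$ for
$k<0$, the line spanned by the first basis vector for $0\le k<2d/3$,
and $P$ for $k\ge2d/3$.

Describe a vector $(f_1,f_2,f_3)$ of $P$ by the differences
$g_1=f_2-f_3$, $g_2=f_3-f_1$ and $g_3=f_1-f_2$. A section of
$E^1_{1,0}$ is then a triple of polynomials of degree at most $2$ with
sum zero, such that
\[
g_1\in\C x^2,\qquad g_2\in\C,\qquad g_3\in\C\,(x-1)(x-c).
\]
A nonzero triple exists only for $c=-1$, and it is then unique up to a
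scalar. This proves the claim. The linear algebra here is of the same
kind as in Ziegler's example of a multiarrangement whose exponents are
not combinatorial \cite{Zi}.

\medskip
The rest of the paper proves Theorem~\ref{main}. Section~\ref{supp}
concerns the group $G$ alone, Section~\ref{red} passes from $G$ to $T$,
and Section~\ref{fin} carries out the calculation over $C$.

\section{Cohomology with supports and the Vinberg degeneration}
\label{supp}

\subsection{The degeneration}\label{vin}

Let $\bX$ be the wonderful compactification of the adjoint group of $G$
\cite{DP}, with boundary divisors $D_\alpha$ for $\alpha\in\Delta$. Let
$\bV$ be the nondegenerate locus of the Vinberg monoid of $G$. We recall
its standard properties (\cite{Vi}; see also \cite[Appendix~D]{DG}).
\begin{itemize}
\item[(V1)] $\bV$ is a $G\times G$-equivariant principal $T$-bundle over
$\bX$. Over the open orbit it is $(G\times T)/Z(G)$, where the centre
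$Z(G)$ is embedded diagonally, $G\times G$ acts on the first factor, and
$T$ acts on the second.
\item[(V2)] The functions $s_\alpha[g,x]=\alpha(x)$ extend to a smooth
morphism $\pi:\bV\to\A^\Delta$. The divisor of $s_\alpha$ is the inverse
image of $D_\alpha$.
\item[(V3)] The map $(\alpha(x))_\alpha\mapsto[x,x]$ extends to a
section of $\pi$. Acting on this section gives an open immersion
$U\times U^-\times T\times\A^\Delta\to\bV$, and the translates of its
image by $G\times G$ cover $\bV$.
\end{itemize}

The direct image of $\cO_{\bV}$ on $\bX$ is a sum
$\bigoplus_{\lambda\in M}\cL_\lambda$ of $G\times G$-linearized line
bundles, $\cL_\lambda$ being the part of weight $\lambda$. The group
$B^-\times B$ fixes a unique point of $\bX$ and acts on the fibre of
$\cL_\lambda$ there by $(\lambda,-\lambda)$.

Put $R=\C[s_\alpha:\alpha\in\Delta]$, graded by $M$ with $s_\alpha$ of
weight $\alpha$. Then
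$\RG(\bV,\cO)=\bigoplus_\lambda\RG(\bX,\cL_\lambda)$ is a complex of
graded $R$-modules. We need to know it as such, and not only the
dimensions of its cohomology groups.

Let $\mathfrak g'$ be the Lie algebra of $G\times G$. Put
$B'=B\times B^-$, and let $\mathfrak u'$ be the Lie algebra of
$U\times U^-$. For a weight $\kappa$ that is dominant for $B'$, consider
the functor $F_\kappa=\Hom_{B'}(\kappa,-)$ on rational $B'$-modules. Its
derived functor $\mathrm RF_\kappa$ is computed by the finite complex
$\Hom_{T\times T}(\bigwedge^\bullet\mathfrak u'\otimes\kappa,-)$.

\begin{lem}\label{F}
If $Q$ is a $(\mathfrak g',B')$-module, then $\mathrm R^iF_\kappa(Q)=0$
for $i>0$. The dimension of $F_\kappa(Q)$ is the multiplicity in $Q$ of
the simple module of highest weight $\kappa$.
\end{lem}

\begin{proof}
The module $Q$ is a union of objects of category $\cO$, and these have
finite length. So we may assume that $Q$ is simple, with highest weight
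$\kappa'$. The statement about $F_\kappa(Q)$ is then clear. By the
Casselman--Osborne theorem \cite{CO}, all the $\mathrm R^iF_\kappa(Q)$
vanish unless $\kappa'$ lies in the dot orbit of $\kappa$. In that case
all weights of $Q$ are $\le\kappa$, so the complex above is zero in
positive degrees.
\end{proof}

\subsection{The cells}\label{cells}

The group $B'$ has finitely many orbits in $\bX$, all smooth and affine.
By Kempf \cite{Ke}, $\RG(\bX,\cL_\lambda)$ is computed
$B'$-equivariantly by the Grothendieck--Cousin complex $K_\lambda$, with
terms
\[
K^i_\lambda=\bigoplus_{\operatorname{codim}O=i}H^i_O(\cL_\lambda).
\]
It is a complex of $(\mathfrak g',B')$-modules, functorial in the line
bundle. The component of its differential from $O$ to $O'$ vanishes
unless $O'$ is a divisor in $\overline O$. If $\Gamma$ is a locally
closed union of orbits, the terms indexed by the orbits in $\Gamma$ form
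a complex whose cohomology is $H^*_\Gamma(\cL_\lambda)$.

A general dominant one-parameter subgroup of $T\times T$ decomposes
$\bX$ into Bia{\l}ynicki-Birula cells $\bX(w,t)$, with
$(w,t)\in W\times W$. These are $B'$-stable affine spaces, and each
meets the closed orbit of $G\times G$. We use the following results of
Tchoudjem; section numbers refer to the arXiv version.

\begin{thm}[{\cite[\S\S5.2--5.4 and \S2.2]{Tc}}]\label{tch}
Let $\lambda\in M$.
\begin{enumerate}
\item[(a)] Let $O\subset\bX(w,t)$ be a $B'$-orbit. If
$H^*_O(\cL_\lambda)$ has a finite-dimensional simple subquotient, then
$w=t$ and this subquotient is some $\End L(\mu)$.
\item[(b)] If an orbit in $\bX(t',t')$ is a divisor in the closure of an
orbit in $\bX(t,t)$, then $t=t'$.
\item[(c)] The multiplicity of $\End L(\mu)$ in
$H^i_{\bX(t^{-1},t^{-1})}(\cL_\lambda)$ is $1$ if $i=2\ell(t)+|J_t|$ and
$\lambda$ belongs to
\[
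\Lambda_{t,\mu}=t*\mu+\sum_{\alpha\in J_t}\Z_{<0}\,\alpha
+\sum_{\alpha\in\Delta\setminus J_t}\Z_{\ge0}\,\alpha .
\]
It is $0$ otherwise.
\end{enumerate}
\end{thm}

The statements in \cite{Tc} are for the simply connected cover of the
adjoint group. The form above follows because the connected centre of
$G$ acts on $\cL_\lambda$ by a scalar.

\subsection{A splitting over the base}

For $J\subset\Delta$ let
\[
\Gamma_J=\bigotimes_{\alpha\in J}\bigl(R\to R[s_\alpha^{-1}]\bigr)
\]
be the complex, in degrees $0,\dots,|J|$, that computes cohomology with
supports in $\{s_\alpha=0:\alpha\in J\}$. Its only cohomology is in
degree $|J|$. A basis is given by the monomials
$\prod s_\alpha^{c_\alpha}$ with $c_\alpha<0$ exactly for
$\alpha\in J$. We write $\Gamma_J\langle\nu\rangle$ for this complex
with all weights increased by $\nu$.

\begin{pro}\label{split}
Put $\cH_\kappa=\mathrm RF_\kappa\,\RG(\bV,\cO)$. If $\kappa=(\mu,-\mu)$,
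then
\[
\cH_\kappa\simeq\bigoplus_{t\in W}
\Gamma_{J_t}\langle t*\mu\rangle[-2\ell(t)]
\]
in the derived category of $M$-graded $R$-modules. For all other
dominant $\kappa$, we have $\cH_\kappa=0$.
\end{pro}

\begin{proof}
The functions $s_\alpha$ are $G\times G$-invariant. So
$K=\bigoplus_\lambda K_\lambda$ is a complex of graded $R$-modules, and
the action of $R$ commutes with that of $(\mathfrak g',B')$ and
preserves the summand attached to each orbit. By Lemma~\ref{F},
$\cH_\kappa$ is represented by $F_\kappa(K)$. The last assertion now
follows from \ref{tch}(a).

Let $\kappa=(\mu,-\mu)$. By \ref{tch}(a), the functor $F_\kappa$ kills
the terms attached to orbits outside the diagonal cells. By
\ref{tch}(b), the differential does not connect two different diagonal
cells. Hence $F_\kappa(K)$ is a direct sum of complexes of $R$-modules,
one for each diagonal cell.

Consider the cell $\Gamma=\bX(t^{-1},t^{-1})$, of codimension $e$. Being
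smooth and affine, it supports local cohomology of line bundles only in
degree $e$. Since $F_\kappa$ is exact on $(\mathfrak g',B')$-modules,
the summand attached to $\Gamma$ is quasi-isomorphic to $Q_t[-e]$, where
\[
Q_t=\bigoplus_\lambda F_\kappa\bigl(H^e_\Gamma(\cL_\lambda)\bigr).
\]
By \ref{tch}(c), we have $e=2\ell(t)+|J_t|$, and $(Q_t)_\lambda$ is a
line for $\lambda\in\Lambda_{t,\mu}$ and zero otherwise.

It remains to find the action of $s_\alpha$ on $Q_t$. We use the exact
sequence
\[
0\to\cL_\lambda\xrightarrow{\,s_\alpha\,}\cL_{\lambda+\alpha}
\to\cL_{\lambda+\alpha}|_{D_\alpha}\to0 .
\]
The intersection $\Gamma\cap D_\alpha$ is a Bia{\l}ynicki-Birula cell of
the smooth variety $D_\alpha$. Its codimension in $D_\alpha$ is $e-1$ if
$\Gamma\subset D_\alpha$, and $e$ otherwise. The local cohomology of the
third term is concentrated in that degree. Thus multiplication by
$s_\alpha$ on $\bigoplus_\lambda H^e_\Gamma(\cL_\lambda)$ is surjective
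in the first case and injective in the second. By exactness of
$F_\kappa$ the same holds on $Q_t$.

In either case $s_\alpha:(Q_t)_\lambda\to(Q_t)_{\lambda+\alpha}$ is an
isomorphism whenever both weights lie in $\Lambda_{t,\mu}$. These
isomorphisms commute, and $\Lambda_{t,\mu}$ is a product of intervals.
We can therefore choose basis vectors of all the lines that correspond
under them. This identifies $Q_t$ with
$H^{|J_t|}(\Gamma_{J_t}\langle t*\mu\rangle)$.
\end{proof}

\section{Reduction to the torus}\label{red}

In this section the base has any dimension. Let $S$ be a smooth variety.
Let $X$ be a complete $G\times G$-variety with rational singularities
that contains $G\times S$ as a stable open subset. Let $D$ be a stable
Cartier divisor that does not meet $G\times S$.

By a \emph{slice} we mean a $T$-variety $Z$ with rational singularities,
containing $T\times S$ as a stable open subset, such that:
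\begin{enumerate}
\item[(i)] the inclusion $T\times S\subset X$ extends to a morphism
$f:Z\to X$;
\item[(ii)] the functions $\chi^\alpha$, $\alpha\in\Delta$, extend to a
morphism $Z\to\A^\Delta$;
\item[(iii)] for all $n\in N\cap\cC$ and $s\in S(\C((\tau)))$, the point
$(n(\tau),s)$ extends to a $\C[[\tau]]$-point of $Z$.
\end{enumerate}
Slices exist: take an equivariant resolution of the closure of
$T\times S$ in $\A^\Delta\times X$. For $J\subset\Delta$, let
$Z_J\subset Z$ be the common zero set of the $\chi^\alpha$ with
$\alpha\in J$.

\begin{thm}\label{abel}
For every slice $Z$ and every $i$, there is an isomorphism of
$G\times G$-modules
\[
H^i(X,\cO(D))\simeq\bigoplus_{\mu\ \mathrm{dominant}}\ \bigoplus_{t\in W}
\End L(\mu)\otimes
H^{\,i-2\ell(t)}_{Z_{J_t}}\bigl(Z,\cO(f^*D)\bigr)_{-t*\mu}.
\]
\end{thm}

Here $-t*\mu$ means $-(t*\mu)$. The model of $X$ used in the proof is a
relative form of the construction of group compactifications as
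quotients of the Vinberg monoid; see \cite{MT}.

\begin{proof}
\emph{Step 1: a model of $X$.} Put
\[
\widetilde X=\bV\times_{\A^\Delta}Z,\qquad X'=\widetilde X/T,
\]
where $T$ acts diagonally. The quotient exists as a closed subscheme of
the bundle $\bV\times^TZ$ over $\bX$, and $\widetilde X\to X'$ is a
principal $T$-bundle.

A point of $\widetilde X$ over $(x,s)\in T\times S$ can be written
uniquely as $([g,x],(x,s))$. So $X'$ contains $G\times S$ as a stable
open subset. By (V3), $X'$ is covered by the translates of an open
subset $U\times U^-\times Z$, in which $T\times S\subset Z$ is the
subset $T\times S$ of $G\times S$. In particular $X'$ is a variety with
rational singularities.

The variety $X'$ is complete. To see this, it suffices to extend to
$\C[[\tau]]$ every $\C((\tau))$-point $(g,s)$ of the dense open subset
$G\times S$. By the Cartan decomposition, $g=k\,n(\tau)\,k'$ with
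$k,k'\in G(\C[[\tau]])$ and $n\in N\cap\cC$. The extension then exists
by (iii).

On $U\times U^-\times Z$, the birational map $X'\dashrightarrow X$ is
the morphism $(u,u',z)\mapsto(u,u')f(z)$. By equivariance it is a
morphism everywhere. Let $D'$ be the pull-back of $D$. Since $X$ and
$X'$ have rational singularities,
\[
\RG(X,\cO(D))=\RG(X',\cO(D')).
\]
The pull-backs of $D'$ and of $f^*D$ to $\widetilde X$ are stable under
$G\times G\times T$ and agree on the chart given by (V3). They are
therefore equal.

\emph{Step 2: base change.} The morphism $\pi$ is flat and $\A^\Delta$
is affine. The K\"unneth formula gives, equivariantly,
\[
\RG(X',\cO(D'))=
\Bigl(\RG(\bV,\cO)\otimes^{\mathrm L}_R\RG(Z,\cO(f^*D))\Bigr)^T .
\]
Apply $\mathrm RF_\kappa$. On the left the cohomology groups are
$G\times G$-modules. By Lemma~\ref{F}, the $i$-th cohomology group of
the result is the multiplicity space of the simple module of highest
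weight $\kappa$ in $H^i(X,\cO(D))$.

On the right, $B'$ acts only on the first factor, and
$\mathrm RF_\kappa$ is computed by the finite complex of \S\ref{vin}. So
it commutes with the tensor product, and we obtain
\[
\Bigl(\cH_\kappa\otimes^{\mathrm L}_R\RG(Z,\cO(f^*D))\Bigr)^T .
\]
Finally,
$\Gamma_J\otimes_R\RG(Z,\cO(f^*D))=\RG_{Z_J}(Z,\cO(f^*D))$. The theorem
now follows from Proposition~\ref{split}.
\end{proof}

\section{End of the proof of the main theorem}\label{fin}

We return to the curve $C$. The variety $Z=Z(\Sigma^+,\Pi)$ of
Lemma~\ref{model} is a slice for $S=C\setminus\Pi$: conditions (ii) and
(iii) hold because the support of $\Sigma^+$ is $\cC^+$. Fix $t$ and
$\mu$, and write $J=J_t$ and $\nu=t*\mu$. By Theorem~\ref{abel}, it
remains to prove that
\begin{equation}\label{goal}
\dim H^j_{Z_J}(Z,\cO(f^*D))_{-\nu}
=h^0(E^j_{t,\mu})+h^1(E^{j-1}_{t,\mu})+\theta^j_{t,\mu}.
\end{equation}

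\subsection{The local calculation}

Let $p\in\Pi$, and let $D_p$ be the toric divisor on $Y^+$ with function
$h_p$. Let $Y^+_J$ be the common zero set in $Y^+$ of the $\chi^\alpha$
with $\alpha\in J$.

\begin{lem}\label{loc}
There is an isomorphism of graded $\C[\varepsilon]$-modules
\[
H^j_{Y^+_J}(Y^+,\cO(D_p))_{-\nu}\simeq\bigoplus_{k\in\Z}P_p(k),
\]
where $\varepsilon$ acts by the restriction maps $P_p(k)\to P_p(k+1)$.
Its localization at $\varepsilon$ is $P\otimes\C[\varepsilon^{\pm1}]$,
and the localization map is $r_{p,k}\otimes\varepsilon^k$ in degree $k$.
The module is finitely generated.
\end{lem}

\begin{proof}
We recall the proof of Demazure's theorem (\cite{De},
\cite[Theorem~2.6]{Od}), because we need its naturality. Write
$V=V_p(\nu,k)$.

The monomial $\chi^{-\nu}\varepsilon^k$ is a section of $\cO(D_p)$ on
the chart of a cone $\sigma$ exactly when $\sigma\cap V=\emptyset$. The
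set $\sigma\cap V$ is convex. So $H^*(\sigma,\sigma\cap V)$ is $\C$ in
degree $0$ in that case, and zero otherwise. Now take any subfan, with
support $A$. In the weight of $\chi^{-\nu}\varepsilon^k$, the \v Cech
complex of its charts is the Mayer--Vietoris complex of the pair
$(A,A\cap V)$ for the finite closed cover by cones. It is therefore
quasi-isomorphic to the cochain complex of this pair. The identification
is compatible with passing to a smaller subfan. It also turns
multiplication by $\varepsilon$ into restriction from $V_p(\nu,k)$ to
$V_p(\nu,k+1)$.

The complement of $Y^+_J$ corresponds to the subfan with support
$A_J=\partial_J\times\R_{\ge0}$. In our weight, cohomology with supports
in $Y^+_J$ is thus computed by the mapping fibre of
\[
C^*(\cC^+,V)\longrightarrow C^*(A_J,A_J\cap V).
\]
The set $\cC^+$ is contractible, and so is $A_J$ unless $J$ is empty.
Hence the $j$-th cohomology group of this fibre is
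$\bH^j_J(V)=P_p(k)$.

Inverting $\varepsilon$ amounts to restricting to $Y\times\mathbb G_m$,
that is, to the subfan $\Sigma$. Since $V\cap\cC=V(\nu)$, this gives the
statement about localization.

For each of the finitely many cones $\sigma$, the condition
$\sigma\cap V_p(\nu,k)=\emptyset$ is monotone in $k$. So the map
$P_p(k)\to P_p(k+1)$ of finite-dimensional spaces is bijective for
$|k|\gg0$. It remains to show that the stable value for $k\ll0$ is zero.
As $k\to-\infty$, the open subsets $V_p(\nu,k)$ of $\cC^+$ increase to
\[
V_{-\infty}=(\cC\times\R_{>0})\cup V(\nu).
\]
This set is star-shaped about $(0,1)$, and so is $V_{-\infty}\cap A_J$
when $J\ne\emptyset$. Singular homology commutes with increasing open
unions. The stable value of the homology groups dual to the $P_p(k)$ is
therefore zero.
\end{proof}

For $p\notin\Pi$ we have $h_p(n,l)=h(n)$. For $k\ge0$ the set
$V_p(\nu,k)$ retracts vertically onto $V(\nu)$. For $k<0$ it is
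star-shaped about $(0,1)$. Both deformations preserve $A_J$. Together
with the lemma, this proves the finiteness statements made before
Theorem~\ref{main}.

\subsection{Gluing over the curve}

Let $\cF^j$ be the quasi-coherent sheaf on $C$ whose sections over an
affine open subset $C'$ are
\[
H^j_{Z_J\cap q^{-1}(C')}\bigl(q^{-1}(C'),\cO(f^*D)\bigr)_{-\nu}.
\]
Over $C\setminus\Pi$ the variety $Z$ is a product with $Y$, and so
$\cF^j=P\otimes\cO$ there. Over $C_p$, flat base change along
$\varepsilon_p$ and Lemma~\ref{loc} give
\[
\cF^j|_{C_p}=\Bigl(\bigoplus_kP_p(k)\Bigr)
\otimes_{\C[\varepsilon]}\cO_{C_p}.
\]
Under this identification, the map to the generic fibre
$P\otimes\C(C)$ sends $v\in P_p(k)$ to
$r_{p,k}(v)\otimes\varepsilon_p^k$.

Thus $\cF^j$ is coherent, and its image in the generic fibre is
$E^j_{t,\mu}$. The kernel of the map to the generic fibre is a torsion
sheaf, of length $\sum_k\dim\ker r_{p,k}$ at $p$. It follows that
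\[
h^0(\cF^j)=h^0(E^j_{t,\mu})+\theta^j_{t,\mu},\qquad
h^1(\cF^j)=h^1(E^j_{t,\mu}).
\]
Since $C$ is a curve, the Leray spectral sequence of $q$ reduces to the
exact sequences
\[
0\to H^1(C,\cF^{j-1})\to H^j_{Z_J}(Z,\cO(f^*D))_{-\nu}
\to H^0(C,\cF^j)\to0 .
\]
This proves \eqref{goal} and completes the proof of
Theorem~\ref{main}.\qed

\end{document}
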